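\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\fmax}{fmax}
\DeclareMathOperator{\SM}{SM}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}

\title{Faces of bicyclic polytopes from products of sines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the main results of Barvinok and Novik on the convex hull of the symmetric moment curve in $\R^{2k}$ and on the face numbers of centrally symmetric polytopes. The supporting hyperplanes all come from one formula, the integral of a product of $2k-1$ sines. Equally spaced zeros produce the edges explicitly, up to the exact threshold $\frac{2k-2}{2k-1}\pi$. The inequality $|\sin(t-s)|\le\sin(t+s)$ produces local $k$-neighborliness on arcs of length $\pi/2$. Thus the proofs also recover the later sharpenings of these two statements by Vinzant and by Barvinok, Lee and Novik.
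\end{abstract}

\section{Introduction and main results}

How many faces can a polytope of given dimension with a given number of vertices have? By McMullen's Upper Bound Theorem \cite{McM}, the record is held by the cyclic polytope. For centrally symmetric polytopes the question is much less well understood; see the survey \cite{Nov}. In 2006, Barvinok and Novik \cite{BN} introduced a symmetric counterpart of the cyclic polytope and used it to find the order of growth of the largest face numbers in each fixed even dimension. The purpose of this paper is to prove their four main theorems by a simpler method.

We begin with terminology. A polytope $P\subset\R^d$ is {\em centrally symmetric}, or {\em cs}, if $P=-P$. By a {\em face} of a convex body we mean an exposed face, that is, the set in which a supporting hyperplane meets the body. An {\em edge} is a face of dimension one. We write $f_j(P)$ for the number of $j$-dimensional faces of $P$, and $\fmax(d,n;j)$ for the maximum of $f_j(P)$ over cs $d$-dimensional polytopes with $n$ vertices. The number $n$ is always even.

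\subsection{The curve and its convex hull}

Let $\Sone=\R/2\pi\Z$. The {\em symmetric moment curve} is the map $\Sone\to\R^{2k}$ given by
$$\SM_{2k}(t)=\bigl(\cos t,\ \sin t,\ \cos 3t,\ \sin 3t,\ \ldots,\ \cos(2k-1)t,\ \sin(2k-1)t\bigr).$$
Its convex hull is denoted by $\B_{2k}$. A finite set $X\subset\Sone$ determines the {\em bicyclic polytope} $\B_{2k}(X)=\conv\SM_{2k}(X)$, which is cs whenever $X=X+\pi$. The {\em distance} between two points of $\Sone$ is the length of a shortest arc joining them.

The first two theorems describe faces of $\B_{2k}$.

\begin{theorem}\label{edges}
Let $k\ge1$, let $\psi_k=\frac{2k-2}{2k-1}\pi$, and let $\alpha\ne\beta\in\Sone$ be at distance $L$. The segment $[\SM_{2k}(\alpha),\SM_{2k}(\beta)]$ is an edge of $\B_{2k}$ if $L<\psi_k$, and it is not an edge if $L>\psi_k$.
\end{theorem}

\begin{theorem}\label{faces}
If $t_1,\ldots,t_k\in\Sone$ are distinct points of a closed arc of length $\pi/2$, then $\conv\bigl(\SM_{2k}(t_1),\ldots,\SM_{2k}(t_k)\bigr)$ is a $(k-1)$-dimensional face of $\B_{2k}$.
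\end{theorem}

The other two concern face numbers.

\begin{theorem}\label{count1}
For fixed even $d$ and $n\to\infty$,
$$1-\frac1{d-1}+o(1)\ \le\ \frac{\fmax(d,n;1)}{\binom n2}\ \le\ 1-2^{-d}.$$
\end{theorem}

\begin{theorem}\label{count2}
For fixed $d=2k$, fixed $1\le j\le k-1$, and $n\to\infty$,
$$2^{-j}+o(1)\ \le\ \frac{\fmax(d,n;j)}{\binom n{j+1}}\ \le\ 1-2^{-d}.$$
\end{theorem}

These statements contain Theorems 1.1--1.4 of \cite{BN}. There, the threshold in Theorem \ref{edges} is only located in the interval $[\psi_k,\pi)$, and the arc in Theorem \ref{faces} has an unspecified positive length $\phi_k$. Our contribution is the proofs, so let us compare them with the earlier ones.

The faces of $\B_4$ were found by Smilansky \cite{Smi}. For general $k$, the edges are obtained in \cite{BN} by passing to self-inversive polynomials, describing their roots through Newton's identities, and deforming those roots. A first-order analysis of the deformation then exhibits a long edge as the intersection of two faces, and a second deformation gives the shorter edges. Vinzant \cite{Vin} determined the threshold. Her proof takes the existence of the edges from \cite{BN}, and studies how a projected curve crosses the facets of an auxiliary simplex.

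Local neighborliness is proved in \cite{BN} by a nonflatness lemma and two limiting arguments for hyperplanes. Lee \cite{Lee} used the minimum volume ellipsoid to get $\phi_k>\sqrt6\,k^{-3/2}$. Barvinok, Lee and Novik \cite{BLN} analyzed parametric families of trigonometric polynomials and their extremal configurations, and proved that the best $\phi_k$ exceeds $\pi/2$ and tends to $\pi/2$. Using other curves, they later obtained much better lower bounds for $\fmax(d,n;j)$ when $d$ is large \cite{BLN2}.

Here both kinds of faces come from the function
$$A(t)=\int_0^t\ \prod_{r=1}^{2k-1}\sin(u-s_r)\,du .$$
To see that $A\ge0$, it is enough to compare areas under the graph of the integrand. We do so by a translation for Theorem \ref{edges} and by a reflection for Theorem \ref{faces}. No deformation or passage to a limit is involved, and no result of the papers above is assumed.

Several ingredients have earlier sources. The description of faces by trigonometric polynomials, and the use of Rolle's theorem to locate all zeros of $A'$, come from \cite[Section 3 and Lemma 6.3]{BN}. Adams, Bush and Frick \cite{ABF} use products of sines to prescribe the zeros of linear functions on the curve. The translation argument is a trigonometric version of a classical step in the error analysis of Newton--Cotes quadrature \cite[Chapter 7]{IK}. Long segments are excluded by the zero-counting argument behind a lemma of M.~Riesz; see \cite[Section 5.1]{BE}. For the upper bounds we keep the volume argument of \cite{BN}, which goes back to \cite{DG,LN}, and only remove the reduction to simplicial polytopes.

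Section \ref{sec-upper} contains the upper bounds. Section \ref{sec-poly} gives a criterion for $A$ to define a face. Theorems \ref{edges} and \ref{count1} are proved in Section \ref{sec-edges}, and Theorems \ref{faces} and \ref{count2} in Section \ref{sec-faces}. In Section \ref{sec-end} we recover the strict inequality $\phi_k>\pi/2$ and mention two questions.

\section{Upper bounds on the face numbers}\label{sec-upper}

The following proposition gives the upper bounds in Theorems \ref{count1} and \ref{count2}.

\begin{proposition}\label{upper}
If $P\subset\R^d$ is a cs $d$-dimensional polytope with $n$ vertices and $1\le j\le d-1$, then $f_j(P)\le(1-2^{-d})\binom n{j+1}$.
\end{proposition}

\begin{proof}
Call an ordered pair $(u,v)$ of vertices {\em interior} if $(u+v)/2\in\Int P$. The two vertices of such a pair are distinct and lie in no common proper face. Let $N$ be the number of interior pairs.

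For a vertex $u$, put $P_u=u+\Int P\subset 2P$. If $P_u$ meets $P_{-v}$, then $u+x=-v+y$ with $x,y\in\Int P$. Hence $(u+v)/2=(y-x)/2\in\Int P$, and $(u,v)$ is interior. Scale the volume so that $\vol(2P)=1$, and let $w(x)$ be the number of sets $P_u$ containing $x$. Each $P_u$ has volume $2^{-d}$, so the Cauchy--Schwarz inequality gives
$$(2^{-d}n)^2=\Bigl(\int_{2P}w\Bigr)^2\le\int_{2P}w^2=\sum_{u,v}\vol(P_u\cap P_{-v})\le 2^{-d}N .$$
Thus $N\ge2^{-d}n^2$. If $j+1$ vertices are drawn at random without replacement, the first two therefore form an interior pair with probability at least $2^{-d}$. So at most $(1-2^{-d})\binom n{j+1}$ sets of $j+1$ vertices lie in a proper face. Every $j$-dimensional face contains an affinely independent set of this kind, and that set determines the face.
\end{proof}

\section{Faces and products of sines}\label{sec-poly}

From now on, $m=2k-1$.

\subsection{Preliminaries}\label{prelim}

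Let $V$ be the $2k$-dimensional real space spanned by the coordinates of $\SM_{2k}(t)$. Every $f\in V$ satisfies $f(t+\pi)=-f(t)$. The restrictions of affine functions to the curve are the functions $c+f$ with $c\in\R$ and $f\in V$. As in \cite{BN}, we call them {\em raked polynomials}. They are exactly the antiderivatives of the elements of $V$.

Consequently, the faces of $\B_{2k}$ are the sets $\conv\SM_{2k}(T)$, where $T\subset\Sone$ is the nonempty zero set of a raked polynomial $A\ge0$, $A\not\equiv0$. Since $V$ is invariant under shifts of $t$, we are free to rotate $T$.

\begin{lemma}\label{zeros}
For any real $s_1,\ldots,s_m$, the product
\begin{equation}\label{Q}
Q(t)=\prod_{r=1}^m\sin(t-s_r)
\end{equation}
belongs to $V$. A nonzero $f\in V$ has at most $m$ zeros in a half-open interval of length $\pi$. If it has $m$ distinct zeros $s_1,\ldots,s_m$ there, then it is a constant multiple of $Q$.
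\end{lemma}

\begin{proof}
The elements of $V$ are the real-valued functions $e^{-imt}q(e^{2it})$, where $q$ is a complex polynomial of degree at most $m$. Each factor of $Q$ is $e^{-it}$ times a polynomial of degree one in $e^{2it}$, so $Q\in V$. The map $t\mapsto e^{2it}$ is injective on the interval, so the other two claims follow from the same facts about $q$.
\end{proof}

Let $X=X+\pi$ be a set of $n\ge4k$ points of $\Sone$. Then $\B_{2k}(X)$ has $n$ vertices, since $1-\cos(t-x)$ exposes $\SM_{2k}(x)$. It has dimension $2k$, since it contains the origin and, by Lemma \ref{zeros}, no nonzero $f\in V$ vanishes on $X$. Any face $\conv\SM_{2k}(T)$ of $\B_{2k}$ with $T\subset X$ is also a face of $\B_{2k}(X)$, with the same supporting hyperplane.

\subsection{Integrating a product of sines}

Let $0=s_1<\cdots<s_m=L<\pi$, define $Q$ by \eqref{Q}, and put
\begin{equation}\label{A}
A(t)=\int_0^tQ(u)\,du,\qquad G=\int_L^\pi Q(u)\,du .
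\end{equation}
Then $A$ is a raked polynomial. Since $m$ is odd, counting negative factors shows that
\begin{equation}\label{signs}
(-1)^{r-1}Q>0\ \text{ on }(s_r,s_{r+1})\quad(1\le r<m),\qquad Q>0\ \text{ on }(L,\pi).
\end{equation}
In particular, $G>0$. The next lemma lets us work on $[0,L]$ alone.

\begin{lemma}\label{criterion}
If $A(L)=0$ and $0\le A<G$ on $[0,L]$, then $A>0$ on $(L,2\pi)$.
\end{lemma}

\begin{proof}
On $[L,\pi]$ the function $A$ increases strictly from $0$ to $G$. Hence $A>0$ on $(L,\pi]$ and $A<G$ on $[0,\pi)$. The sum $A(t)+A(t+\pi)$ is constant, and its value at $t=0$ is $G$. So $A(t+\pi)=G-A(t)>0$ for $0\le t<\pi$.
\end{proof}

\section{Edges of $\B_{2k}$}\label{sec-edges}

To obtain an edge, we space the points $s_r$ equally. For example, if $k=2$ and the points are $0,h,2h$, then
$$A(t)=\tfrac13\bigl(\cos(t-h)-\cos h\bigr)^2\bigl(\cos(t-h)+2\cos h\bigr).$$
The last factor is positive when $h<\pi/3$, which gives Smilansky's edges. The same choice works for every $k$.

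\begin{proof}[Proof of Theorem \ref{edges}]
{\em Short arcs.} Let $0<L<\psi_k$, so that $k\ge2$. We may assume that the two points are $0$ and $L$. Put $h=L/(m-1)$. The hypothesis $L<\psi_k$ says precisely that
$$L+h=mh<\pi .$$
Define $Q$, $A$ and $G$ by \eqref{Q} and \eqref{A} with $s_r=(r-1)h$. Then $Q(L-t)=-Q(t)$, and therefore $A(L-t)=A(t)$. In particular, $A(L)=0$.

Translation by $h$ changes only one factor of $Q$:
$$Q(t+h)\sin(t-L)=Q(t)\sin(t+h).$$
For $-h<t<(k-2)h$ we have $0<t+h<L-t$ and $(t+h)+(L-t)<\pi$, whence $0<\sin(t+h)<\sin(L-t)$. Thus $|Q(t+h)|<|Q(t)|$ in this range, except at the zeros of $Q$. The areas $I_r=\int_{rh}^{(r+1)h}|Q|$ therefore satisfy
$$I_{-1}>I_0>\cdots>I_{k-2}>0 .$$
Together with \eqref{signs}, this gives
$$A(rh)=I_0-I_1+\cdots+(-1)^{r-1}I_{r-1}\in(0,I_0]\qquad\text{for }1\le r\le k-1 .$$
The function $A$ is strictly monotone between consecutive points $s_r$ and is symmetric about $L/2=(k-1)h$. Hence $0<A\le I_0$ on $(0,L)$. Finally, $|Q|$ has period $\pi$ and $L<\pi-h$, so
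$$I_0<I_{-1}=\int_{\pi-h}^{\pi}Q\le G .$$
By Lemma \ref{criterion}, $A$ is nonnegative on $\Sone$ and vanishes only at $0$ and $L$. It defines the required edge.

\medskip
{\em Long arcs.} Let $\psi_k<L\le\pi$. We may assume that the two points are $\delta$ and $\pi-\delta$, where $0\le\delta<\pi/(2m)$. Suppose that a nonzero raked polynomial $c-f\ge0$, with $f\in V$, vanishes at both. From $f(t+\pi)=-f(t)$ we get $|f|\le c$, so $c>0$, and we may take $c=1$. Then $f(\delta)=1$ and $f(-\delta)=-1$; in particular, $\delta>0$.

Choose $\rho$ with $\sin m\delta<\rho<1$, and consider the function $g(t)=\sin mt-\rho f(t)$ in $V$. We have $g(-\delta)>0>g(\delta)$. At $\theta_r=(2r-1)\pi/(2m)$, the sign of $g$ is that of $\sin m\theta_r=(-1)^{r-1}$. So $g$ alternates in sign at the $m+3$ points
$$\theta_0<-\delta<\delta<\theta_1<\cdots<\theta_m=\theta_0+\pi .$$
This gives $m+2$ zeros in $(\theta_0,\theta_0+\pi)$, contrary to Lemma \ref{zeros}.
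\end{proof}

\begin{proof}[Proof of Theorem \ref{count1}]
In view of Proposition \ref{upper}, only the lower bound remains. Let $d=2k$, and let $X\subset\Sone$ consist of $n\ge4k$ equally spaced points. By Theorem \ref{edges} and Section \ref{prelim}, each vertex of $\B_{2k}(X)$ lies on at least $n\psi_k/\pi-O(1)$ edges. Since $\psi_k/\pi=1-1/(d-1)$, the bound follows.
\end{proof}

\section{Faces of $\B_{2k}$}\label{sec-faces}

This time Rolle's theorem supplies the points $s_r$.

\begin{proof}[Proof of Theorem \ref{faces}]
We may assume that $0=t_1<\cdots<t_k=L\le\pi/2$. Raked polynomials form a space of dimension $2k+1$, so some nonzero raked polynomial $A$ satisfies the $2k$ linear conditions
$$A(t_j)=A'(t_j)=0,\qquad j=1,\ldots,k .$$
Its derivative is a nonzero element of $V$. It vanishes at each $t_j$ and, by Rolle's theorem, somewhere in each interval $(t_j,t_{j+1})$. This gives $m$ zeros $0=s_1<\cdots<s_m=L$ with $s_{2j-1}=t_j$. By Lemma \ref{zeros}, we can multiply $A$ by a constant so that it is given by \eqref{A}. By \eqref{signs}, on each $[t_j,t_{j+1}]$ it first increases strictly and then decreases strictly. Hence $A>0$ on $[0,L]\setminus\{t_1,\ldots,t_k\}$.

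For $s,t\in[0,\pi/2]$ we have
$$|\sin(t-s)|\le\sin t\cos s+\cos t\sin s=\sin(\pi-t-s).$$
Multiplying over $s=s_1,\ldots,s_m$ gives $|Q(t)|\le Q(\pi-t)$ on $[0,L]$. Since $L\le\pi-L$, it follows that
\begin{equation}\label{reflection}
\int_0^L|Q|\ \le\ \int_{\pi-L}^\pi Q\ \le\ G .
\end{equation}
For $t\in[0,L]$ we have $A(t)=\int_0^tQ=-\int_t^LQ$, and so
\begin{equation}\label{half}
A(t)\le\frac12\int_0^L|Q|<G .
\end{equation}
By Lemma \ref{criterion}, $A$ is nonnegative on $\Sone$ and vanishes only at $t_1,\ldots,t_k$. It defines the required face.

It remains to find the dimension. By Lemma \ref{zeros}, the function
$$\cos(t-t_j)\prod_{r\ne j}\sin^2(t-t_r)$$
lies in $V$. It vanishes at every $t_r$ except $t_j$. Hence the $k$ vectors $\SM_{2k}(t_j)$ are linearly independent, and the face is a $(k-1)$-dimensional simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count2}]
Again only the lower bound remains. As in \cite{BN}, take $X=Y\cup(Y+\pi)$, where now $Y$ consists of $n/2\ge2k$ points of an arc of length $\pi/2$. By Theorem \ref{faces} and Section \ref{prelim}, every $k$-element subset of $Y$ or of $Y+\pi$ gives a face of $\B_{2k}(X)$ that is a simplex. A face of a face of a polytope is again a face, so
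$$f_j\bigl(\B_{2k}(X)\bigr)\ge2\binom{n/2}{j+1}=\bigl(2^{-j}+o(1)\bigr)\binom n{j+1},$$
as required.
\end{proof}

\section{Concluding remarks}\label{sec-end}

\subsection{Arcs longer than $\pi/2$}

The spare factor $1/2$ in \eqref{half} yields the strict inequality $\phi_k>\pi/2$ of \cite{BLN}. Indeed, for $L<\pi$ the proof of Theorem \ref{faces} needs the assumption $L\le\pi/2$ only to show that
$$2\int_L^\pi Q-\int_0^L|Q|>0 .$$
Write $s_r=Lu_r$. The left-hand side is a continuous function of $L$ and of $u\in[0,1]^m$. At $L=\pi/2$ it is positive for all $u$, because \eqref{reflection} and $G>0$ hold for arbitrary $s_r\in[0,L]$, distinct or not. Since the cube is compact, it stays positive for $\pi/2\le L\le\pi/2+\varepsilon_k$, with some $\varepsilon_k>0$. So Theorem \ref{faces} holds for arcs of length $\pi/2+\varepsilon_k$.

\subsection{Open questions}

Our arguments do not settle the following questions from the earlier work.
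\begin{itemize}
\item What is the best value of $\phi_k$? A characterization, and a conjectured equation for even $k$, are given in \cite{BLN}.
\item Does $\fmax(d,n;1)/\binom n2$ converge as $n\to\infty$, and to what? For $d=4$, the asymptotic bounds recorded in \cite{Nov} are $3/4$ and $15/16$.
\end{itemize}

\end{document}
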